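\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathbb H}
\newcommand{\Lo}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{W^{s,p}_0(\Omega)}
\newcommand{\sn}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Regional fractional $p$-Laplacian]{Optimal boundary regularity for the regional fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for the regional fractional $p$-Laplacian, the Euler--Lagrange operator of the $W^{s,p}(\Omega)$-seminorm, in a bounded $C^{1,\kappa}$ domain $\Omega\subset\R^N$. We cover the whole range $p>1$, $1/p<s<1$ in which boundary values can be prescribed. Let $\beta=(ps-1)/(p-1)$ and let $d$ be the distance from $\partial\Omega$. If the reaction is in $L^q(\Omega)$ with $q>N$ and the boundary datum $g$ is H\"older continuous of order larger than $\beta$, we prove that the solution $u$ belongs to $C^\beta(\overline\Omega)$ and that $(u-g)/d^\beta$ is H\"older continuous in $\overline\Omega$. A Hopf lemma shows that $\beta$ is optimal. As a consequence, weak solutions have a fractional normal derivative at every boundary point and satisfy a Green formula. Such regularity was previously known for $p=2$.
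\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\noindent
This paper determines the boundary behaviour of weak solutions to
\begin{equation}\label{dir}
\begin{cases}
\Lo u=f&\text{in $\Omega$}\\
u=g&\text{on $\partial\Omega$.}
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ ($N\ge2$) is a bounded connected open set with a $C^{1,\kappa}$ boundary, $p>1$, and $1/p<s<1$. Writing $J(t)=|t|^{p-2}t$, the {\em regional fractional $p$-Laplacian} is formally given by
\[\Lo u(x)={\rm P.V.}\int_\Omega\frac{J(u(x)-u(y))}{|x-y|^{N+ps}}\,dy.\]
Up to a constant, it is the differential of
\[[u]_{s,p}^p=\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy.\]
Only points of $\Omega$ interact, so the Dirichlet condition is imposed on $\partial\Omega$, in the sense of traces. This is possible exactly when $ps>1$. For $f=0$, the solution is the extension of $g$ with least $W^{s,p}(\Omega)$-seminorm.

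\subsection{Background and motivations}

For $p=2$ the operator $-\Lo$ generates the censored stable process, and the theory is well developed. Bogdan, Burdzy and Chen \cite{BBC} proved a boundary Harnack principle in $C^{1,1}$ domains, with decay rate $d^{2s-1}$, where $d=\dist(\cdot,\partial\Omega)$. Guan \cite{Gu} found an integration by parts formula involving a normal derivative of order $2s-1$. For $g=0$, Fall \cite{F} obtained
\begin{equation}\label{lin}
f\in L^q(\Omega),\ q>N\quad\Longrightarrow\quad u\in C^{2s-1}(\overline\Omega),\quad \frac{u}{d^{2s-1}}\in C^{\min\{\kappa,1-N/q\}}(\overline\Omega).
\end{equation}
Schauder estimates and a Hopf lemma followed in \cite{FR} and \cite{AFT}. The proof of \eqref{lin} rests on a Liouville theorem obtained by linear tools, among them the Caffarelli--Silvestre extension.

For general $p$, a computation on the half-line singles out the exponent
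\begin{equation}\label{beta}
\beta=\frac{ps-1}{p-1}\in(0,s).
\end{equation}

\begin{example}\label{half}
Let $\Omega=(0,\infty)$ and $u(x)=x^a$ with $0<a<ps/(p-1)$. Pairing the points $y=xt$ and $y=x/t$, as in the computation of sharp Hardy constants \cite{FS}, one finds
\[\Lo u(x)=x^{a(p-1)-ps}\int_0^1\frac{(1-t^a)^{p-1}\,\big(1-t^{(\beta-a)(p-1)}\big)}{(1-t)^{1+ps}}\,dt.\]
So $x^\beta$ is a solution, and higher powers are strict subsolutions.
\end{example}

A nonlinear boundary theory exists for a different operator, the fractional $p$-Laplacian $\Lo_{\R^N}$. There the integral runs over $\R^N$ and $u=0$ outside $\Omega$. In $C^{1,1}$ domains its solutions are in $C^s(\overline\Omega)$ and $u/d^s$ is H\"older continuous: see \cite{IMS1,IMS2,IM1} for bounded reactions and \cite{IM2} for unbounded ones. If $u$ is extended by zero, then in $\Omega$
\begin{equation}\label{pot}
\Lo_{\R^N}u(x)=\Lo u(x)+J(u(x))\int_{\R^N\setminus\Omega}\frac{dy}{|x-y|^{N+ps}}.
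\end{equation}
This identity transfers interior estimates to $\Lo$. It does not transfer the boundary theory, because the last integral has the critical size $d^{-ps}$ and changes the exponent from $s$ to $\beta$.

For the regional operator with $p\ne2$, Warma \cite{W} introduced a normal derivative of order $\beta$ and proved an integration by parts formula, for functions assumed to have a suitable form near $\partial\Omega$. Stability of \eqref{dir} as $s\to1$ is studied in \cite{Fo}. To our knowledge, it has remained open whether weak solutions really behave like $d^\beta$ and have such a derivative.

\subsection{Main results}

We give a positive answer for all admissible $p$ and $s$.

\begin{theorem}[Global and fine boundary regularity]\label{main}
Let $p>1$, $1/p<s<1$, $0<\kappa<1-\beta$, and let $\Omega$ be a bounded $C^{1,\kappa}$ domain. Let $f\in L^q(\Omega)$ with $q>N$ and $g\in C^{\beta+\kappa}(\overline\Omega)$. Then \eqref{dir} has a unique weak solution $u$. There exist $\alpha\in(0,1)$ and $C>0$, depending on $N,p,s,\kappa,q,\Omega$, such that $(u-g)/d^\beta$ extends continuously to $\overline\Omega$ and
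\[\|u\|_{C^\beta(\overline\Omega)}+\Big\|\frac{u-g}{d^\beta}\Big\|_{C^\alpha(\overline\Omega)}\le C\Big(\|f\|_{L^q(\Omega)}^{\frac1{p-1}}+\|g\|_{C^{\beta+\kappa}(\overline\Omega)}\Big).\]
\end{theorem}

No sign condition is imposed on $f$, $g$ or $u$. The assumptions on $\Omega$ and $f$ are those of the linear result \eqref{lin}, but our exponent $\alpha$ is not explicit.

Let $\nu$ be the inner unit normal. By Theorem \ref{main}, the fractional normal derivative
\[\partial_\nu^\beta u(x_0)=\lim_{t\to0^+}\frac{u(x_0+t\nu(x_0))-u(x_0)}{t^\beta}\]
exists at every $x_0\in\partial\Omega$. It is the boundary value of $(u-g)/d^\beta$, so it is H\"older continuous.

\begin{theorem}[Hopf lemma]\label{hopf}
Let $p,s,\Omega$ be as above. If $u\in W^{s,p}(\Omega)$ satisfies $u\ge0$, $u\not\equiv0$ and $\Lo u\ge0$ in $\Omega$, then $u\ge c\,d^\beta$ in $\Omega$ for some $c>0$.
\end{theorem}

In particular, for $f=1$ and $g=0$ the solution is comparable to $d^\beta$. Thus the exponent $\beta$ in Theorem \ref{main} cannot be raised in any domain. The threshold for $q$ cannot be lowered either (we do not discuss the case $q=N$):

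\begin{example}
Let $1\le q<N$, $x_0\in\partial\Omega$, $g=0$, and $f(x)=|x-x_0|^{-a}$ with $a>1$ close to $1$. Then $f\in L^q(\Omega)$ and $fd^s\in L^{p/(p-1)}(\Omega)$. By Hardy's inequality \eqref{hardy}, problem \eqref{dir} has a solution $u\ge0$. For small $r$ put $B=B_{r/4}(x_0+r\nu(x_0))$, and let $w\ge0$ solve $\Lo_{\R^N}w=(2r)^{-a}$ in $B$, with $w=0$ outside $B$. By \eqref{pot} we have $\Lo w\le f$ in $B$, hence $w\le u$ by comparison. By scaling, $\sup w=c\,r^{(ps-a)/(p-1)}$. Therefore $\sup_Bu/d^\beta\ge c\,r^{(1-a)/(p-1)}$, which diverges as $r\to0$.
\end{example}

Our last result identifies $J(\partial_\nu^\beta u)$, up to a constant, as the flux through $\partial\Omega$. It extends the formulas of Guan and Warma to weak solutions.

\begin{theorem}[Green formula]\label{green}
Let $u$ be as in Theorem \ref{main}. For all $\varphi\in W^{s,p}(\Omega)$,
\[\frac12\iint_{\Omega\times\Omega}\frac{J(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+ps}}\,dx\,dy=\int_\Omega f\varphi\,dx-A_1A_2\int_{\partial\Omega}J(\partial_\nu^\beta u)\,\varphi\,d\mathcal H^{N-1},\]
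where
\[A_1=\int_{\R^{N-1}}\frac{dz}{(1+|z|^2)^{\frac{N+ps}2}},\qquad A_2=\int_0^1\frac{(1-r^\beta)^{p-1}\log(1/r)}{(1-r)^{1+ps}}\,dr.\]
\end{theorem}

\subsection{Sketch of proof}

The first step is to construct barriers. On each line through a point $x$ of the half-space, we pair the points of heights $tx_N$ and $x_N/t$. For any even homogeneous kernel, this writes the nonlinear operator as a weighted integral of a {\em linear} second difference which annihilates $x_N^\beta$. It follows that $\lambda x_N^\beta+x_N^{\beta+\kappa/2}$ is a strict subsolution near the boundary, for either sign of $\lambda$. The margin has size $|\lambda|^{p-2}x_N^{\kappa/2-1}$. It absorbs cut-off functions, the boundary datum, and the error made in flattening a $C^{1,\kappa}$ boundary.

Next we prove that the oscillation of the quotient decays when $f=0$. The outline is Krylov's method in its nonlocal form \cite{RS,IMS2,IM1}: a gap between solution and barrier on a set of positive measure acts as a source term. The linearized operator degenerates when the quotient is small compared with its oscillation, and that case needs its own barrier.

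To include $f\in L^q(\Omega)$ we use the perturbation scheme of \cite[Section 4]{IM2}. One assumes $f$ bounded, compares $u$ with harmonic extensions in a Campanato estimate, and absorbs the supremum of the quotient through Hardy's inequality. In \cite{IM2} the comparison draws on the interaction with $\R^N\setminus\Omega$, which is absent here. We use the interaction with an annulus inside $\Omega$ instead.

\subsection{Structure of the paper and notations}

Section \ref{sec2} collects the preliminary material. Barriers are built in Section \ref{sec3}, and the oscillation estimate is in Section \ref{sec4}. Theorem \ref{main} is proved in Section \ref{sec5}, and Theorems \ref{hopf} and \ref{green} in Section \ref{sec6}.

We write $x=(x',x_N)$, $\Hs=\{x_N>0\}$, $B_r^+=B_r(0)\cap\Hs$ and $D_r(x)=\Omega\cap B_r(x)$. Decreasing $q$ and $\kappa$ if needed, we assume from now on that $q<\infty$ and
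\begin{equation}\label{par}
\sigma:=\beta+\kappa<1,\qquad p\kappa<1-\frac Nq,
\end{equation}
and we set $\gamma=\beta+\kappa/2$. Note that $\beta(p-1)=ps-1$ and $\sigma(p-1)<ps-N/q$. The {\em data} are $N,p,s,\kappa,q,\Omega$. The letters $C,c$ denote positive constants depending on the data, and further dependences are indicated. Inequalities between measurable functions hold almost everywhere.

\section{Preliminaries}\label{sec2}

\noindent
We refer to \cite{Le} for fractional Sobolev spaces. The space $\w$ is the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\Omega)$, and it is the kernel of the trace operator. Since $ps>1$, Dyda's Hardy inequality \cite[Theorem 1.1]{D} gives
\begin{equation}\label{hardy}
\int_\Omega\frac{|\phi|^p}{d^{ps}}\,dx\le C[\phi]_{s,p}^p\qquad\text{for all $\phi\in\w$.}
\end{equation}
Conversely, if $\phi\in W^{s,p}(\Omega)$ and $\phi/d^s\in L^p(\Omega)$, then by dominated convergence
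\begin{equation}\label{cut}
\phi\,\min\{1,(jd-1)_+\}\to\phi\quad\text{in $W^{s,p}(\Omega)$ as $j\to\infty$,}
\end{equation}
so $\phi\in\w$. For $O\subseteq\Omega$, let $X(O)$ be the space of all $\phi\in\w$ vanishing outside $O$. Let $\E(u,\varphi)$ denote the left hand side of the formula in Theorem \ref{green}. For $u\in W^{s,p}(\Omega)$, we say that $\Lo u\le f$ in $O$ if $\E(u,\phi)\le\int f\phi$ for all $0\le\phi\in X(O)$. Other inequalities and equations are understood in the same way.

We shall use two elementary facts. First, for $a\ne b$, with constants depending on $p$,
\begin{equation}\label{J}
\frac{J(a)-J(b)}{a-b}\simeq(|a|+|b|)^{p-2}\simeq(|a|+|a-b|)^{p-2}.
\end{equation}
Second, if $1<p<2$ and $F$ is $C^1$ on an interval $I$ with $|F'|\ge b>0$, then
\begin{equation}\label{mon}
\int_I|F|^{p-2}\,dt\le C\,b^{p-2}|I|^{p-1}.
\end{equation}

\begin{lemma}[Comparison]\label{wcp}
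Let $v,w\in W^{s,p}(\Omega)$ satisfy $\Lo w\le\Lo v$ in $O$ and $(w-v)_+\in X(O)$. Then $w\le v$ in $\Omega$.
\end{lemma}
\begin{proof}
Let $\phi=(w-v)_+$. The integrand of $\E(w,\phi)-\E(v,\phi)\le0$ is nonnegative, and it is positive where $\phi(x)\ne\phi(y)$. So $\phi$ is constant, and it vanishes by \eqref{hardy}.
\end{proof}

Let $G$ be the Whitney extension of $g|_{\partial\Omega}$, see \cite[Chapter VI]{St}. It depends linearly on $g$, is smooth in $\Omega$, and satisfies
\begin{equation}\label{whit}
\|G\|_{C^\sigma(\overline\Omega)}+\sup_\Omega\big(d^{1-\sigma}|\nabla G|+d^{2-\sigma}|D^2G|\big)\le C\|g\|_{C^\sigma(\overline\Omega)}.
\end{equation}
Any $w\in C^\beta(\overline\Omega)\cap C^1(\Omega)$ with $|\nabla w|\le Cd^{\beta-1}$ lies in $W^{s,p}(\Omega)$, because
\[\int_\Omega\frac{|w(x)-w(y)|^p}{|x-y|^{N+ps}}\,dy\le C_w\,d(x)^{p\beta-ps}=C_w\,d(x)^{\beta-1}.\]
This applies to $G$ and to all the barriers below. A weak solution of \eqref{dir} is a function $u\in G+\w$ with $\Lo u=f$ in $\Omega$. As $q>N$, we have $\w\hookrightarrow L^{q'}(\Omega)$, so strictly convex minimization gives existence and uniqueness. Testing with $u-G$ yields
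\begin{equation}\label{ene}
[u-G]_{s,p}\le C\Big(\|f\|_{L^q(\Omega)}^{\frac1{p-1}}+\|g\|_{C^\sigma(\overline\Omega)}\Big).
\end{equation}

\subsection{Interior regularity}

We need the following estimate, from \cite[Theorem 1.4]{BLS} for $p\ge2$ and \cite[Theorem 1.2]{GL} for $p<2$. Let $w$ be a bounded local weak solution of $\Lo_{\R^N}w=F\in L^q$ in $B_{5R}(x)$, and let $0<b<\min\{1,(ps-N/q)/(p-1)\}$. Then
\begin{equation}\label{bls}
R^b[w]_{C^b(B_{R/8}(x))}\le C_b\|w\|_{L^\infty(B_R(x))}+C_b\Big(R^{ps-\frac Nq}\|F\|_{L^q}+R^{ps}\int_{|y-x|>R}\frac{|w(y)|^{p-1}}{|y-x|^{N+ps}}\,dy\Big)^{\frac1{p-1}}.
\end{equation}
By \eqref{par} we may take $b=\sigma$.

\begin{lemma}\label{int}
Let $x\in\Omega$, $r=d(x)$, and let $v\in W^{s,p}(\Omega)$ solve $\Lo v=f$ in $B_{r/2}(x)$. Assume that for some $a\in\R$ and $M>0$
\[|v(y)-a|\le M\Big(1+\frac{|y-x|}r\Big)^\sigma\ \text{ in $\Omega$},\qquad r^{ps-\frac Nq}\|f\|_{L^q(\Omega)}\le M^{p-1}.\]
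Then $v$ is continuous near $x$, and $|v(y)-v(x)|\le CM(|y-x|/r)^\sigma$ for $y\in\Omega$.
\end{lemma}
\begin{proof}
Let $w$ be the zero extension of $v-a$. By \eqref{pot}, $\Lo_{\R^N}w=F$ in $B_{r/2}(x)$ with $|F|\le|f|+CM^{p-1}r^{-ps}$. Since $\sigma(p-1)<ps$, the right hand side of \eqref{bls} with $R=r/10$ is at most $CM$. This proves the claim for $|y-x|<r/80$. For the other points it follows from the growth assumption.
\end{proof}

\subsection{Flattening the boundary}\label{ss22}

Let $\varrho\in C^{1,\kappa}(\R^N)\cap C^2(\Omega)$ be a regularized distance \cite{Li}. Thus $\Omega=\{\varrho>0\}$, and in $\Omega$ we have $\varrho\simeq d$ and $|D^2\varrho|\le Cd^{\kappa-1}$. We set
\[\Omega_h=\{0<\varrho<h\},\qquad Q_v=\frac{v-G}{\varrho^\beta}.\]
Given $x_0\in\partial\Omega$, choose coordinates centered at $x_0$ with $\nu(x_0)=e_N$. Let $\Psi$ be the local inverse of $x\mapsto(x',\varrho(x))$. After a dilation of $\Omega$ and $\varrho$, we may assume that every such $\Psi$ is a bi-Lipschitz $C^{1,\kappa}$ diffeomorphism on $B_4$, with bounds independent of $x_0$. In $B_4^+$ we have $\varrho(\Psi(x))=x_N$ and $|D^2\Psi(x)|\le Cx_N^{\kappa-1}$.

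For a symmetric kernel $K$ on $B_T^+\times B_T^+$, $T\ge2$, define
\begin{align*}
\E_K(w,\phi)&=\frac12\iint_{B_T^+\times B_T^+}J(w(x)-w(y))(\phi(x)-\phi(y))K(x,y)\,dx\,dy,\\
L_Kw(x)&={\rm P.V.}\int_{B_T^+}J(w(x)-w(y))K(x,y)\,dy.
\end{align*}
For $S\subseteq\overline B_1\cap\Hs$, the test space $X(S)$ now consists of all $\phi\in W^{s,p}(B_T^+)$ which vanish outside $S$ and satisfy $\phi/x_N^s\in L^p$.

In the chart $\Psi$ we take $T=2$ and
\[K(x,y)=\frac{\det D\Psi(x)\det D\Psi(y)}{|\Psi(x)-\Psi(y)|^{N+ps}}.\]
The sets $\Psi(B_1^+)$ and $\Omega\setminus\Psi(B_2^+)$ are at distance at least $c$. Hence, for bounded $w\in W^{s,p}(\Omega)$ and $\phi\in X(\Psi(B_1^+))$,
\begin{equation}\label{chg}
|\E(w,\phi)-\E_K(w\circ\Psi,\phi\circ\Psi)|\le C\|w\|_{L^\infty(\Omega)}^{p-1}\|\phi\|_{L^1(\Omega)}.
\end{equation}
Set $k_x(z)=(\det D\Psi(x))^2|D\Psi(x)z|^{-N-ps}$. The bounds on $\Psi$ give $|D\Psi(x+z)-D\Psi(x)|\le C|z|(x_N+|z|)^{\kappa-1}$. So there is $\Lambda$, depending on the data, such that
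\begin{equation}\label{adm}
\begin{cases}
\text{$k_x$ is even and homogeneous of degree $-N-ps$,}\\
\Lambda^{-1}|z|^{-N-ps}\le K(x,x+z),\ k_x(z)\le\Lambda|z|^{-N-ps},\\
|K(x,x+z)-k_x(z)|\le\Lambda T^{-\kappa}(x_N+|z|)^{\kappa-1}|z|^{1-N-ps}.
\end{cases}
\end{equation}
We call a symmetric kernel on $B_T^+$ {\em admissible} if \eqref{adm} holds for some family $(k_x)$. In that case $R^{N+ps}K(Rx,Ry)$ is admissible on $B_{T/R}^+$ for all $0<R\le1$.

For $\varphi\in C^2(\Hs)$ put
\[\sn\varphi=\sup_{\Hs}\big(x_N^{1-\sigma}|\nabla\varphi|+x_N^{2-\sigma}|D^2\varphi|\big).\]
Then
\begin{equation}\label{inc}
|\varphi(x+z)-\varphi(x)|\le C\sn\varphi\,|z|(x_N+|z|)^{\sigma-1}.
\end{equation}
To see this, integrate along the segment if $|z|\le x_N/2$, and otherwise first lift both points by $|z|e_N$. Fix $\zeta\in C_c^\infty(B_4)$ with $\zeta=1$ in $B_2$. By \eqref{whit}, the function $\widehat G=\zeta\,(G\circ\Psi-g(x_0))$ satisfies
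\begin{equation}\label{Ghat}
\widehat G(0)=0,\qquad\sn{\widehat G}\le C\|g\|_{C^\sigma(\overline\Omega)}.
\end{equation}

For $p<2$, principal values may diverge at critical points. Away from them they behave well (compare \cite{KKL}):

\begin{lemma}\label{pv}
Let $K$ be admissible on $B_T^+$, and let $w\in C^2(B_T^+)\cap W^{s,p}(B_T^+)$ be bounded.
\begin{enumerate}
\item[(i)] Let $x\in\overline B_1\cap\Hs$ and $r\le x_N/2$. If $|\nabla w(x)|\ge1/A$ and $|\nabla w|+|D^2w|\le A$ in $B_r(x)$, then for $0<a<b\le r$
\[\Big|\int_{a<|z|<b}J(w(x)-w(x+z))K(x,x+z)\,dz\Big|\le C_{A,r}\,b^{p-ps}.\]
\item[(ii)] Let $S\subseteq\overline B_1\cap\Hs$ be relatively closed in $\Hs$, and let $M\in\R$. If $\nabla w\ne0$ and $L_Kw\le M$ at every point of $S$, then $\E_K(w,\phi)\le M\int\phi$ for all $0\le\phi\in X(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Replacing $K$ with $k_x$ changes the integrand by $O(|z|^{p-N-ps})$. By \eqref{J}, replacing $w(x)-w(x+z)$ with $-\nabla w(x)\cdot z$ makes an error of the same size if $p\ge2$, and of size $O(|\nabla w(x)\cdot z|^{p-2}|z|^{2-N-ps})$ if $p<2$. Since $p-2>-1$, these errors have integral $O(b^{p-ps})$. What is left is odd in $z$.

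(ii) By (i), the principal value converges uniformly on compact subsets of $S$. By symmetry of $K$, we get $\E_K(w,\phi)=\int\phi\,L_Kw$ whenever $\phi$ vanishes outside such a subset. The general case follows from the cut-off \eqref{cut}, with $x_N$ in place of $d$.
\end{proof}

\section{Barriers}\label{sec3}

\noindent
From now on, $U(x)=x_N^\beta$ and $V(x)=x_N^\gamma$.

\subsection{Barriers in the half-space}

We start with a frozen kernel, at the point $e=e_N$.

\begin{lemma}\label{frz}
There exist $\tau_0\in(0,1)$ and $c,C>0$, depending on the data, with the following property. Let $k$ be even and homogeneous of degree $-N-ps$, with $\Lambda^{-1}\le|z|^{N+ps}k(z)\le\Lambda$. Let $w=U+\tau(V-\varphi)$ with $0<|\tau|(1+\sn\varphi)\le\tau_0$. Then $\nabla w(e)\ne0$ and
\[\frac1\tau\,{\rm P.V.}\int_{\Hs}J(w(e)-w(y))\,k(y-e)\,dy\le-c+C\sn\varphi.\]
\end{lemma}
\begin{proof}
For $y$ in the strip $\Sigma=\{0<y_N<1\}$ write $t=y_N$ and $z=y-e$. If $\tau_0\le\beta/2$, then
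\begin{equation}\label{dN}
\partial_Nw(y)\ge\frac\beta2\,t^{\beta-1}\qquad\text{for $0<t\le1$.}
\end{equation}
In particular $\nabla w(e)\neq0$. The principal value exists by the proof of Lemma \ref{pv} (i) and because $\sigma(p-1)<ps$. Set
\[y^*=e-\frac zt=\Big(-\frac{y'}t,\frac1t\Big).\]
The map $y\mapsto y^*$ is a bijection of $\Sigma$ onto $\{y_N>1\}$ with Jacobian $t^{-N-1}$. Hence
\[k(y^*-e)\,dy^*=t^{ps-1}k(z)\,dy=t^{\beta(p-1)}k(z)\,dy.\]
Put $a=w(e)-w(y)$ and $b=t^\beta(w(y^*)-w(e))$. The integral over $\Hs\setminus B_\eps(e)$ equals
\[\int_{\Sigma\cap\{|z|>\eps\}}J(a)k(z)\,dy-\int_{\Sigma\cap\{|z|>\eps t\}}J(b)k(z)\,dy.\]
The two domains differ by a subset of $\{\eps(1-\eps)\le|z|\le\eps\}$, which contributes $O(\eps^{p-ps})$. Moreover $b-a=\mathcal Dw(y)$, where
\[\mathcal D\psi(y)=\psi(y)-\psi(e)+t^\beta\big(\psi(y^*)-\psi(e)\big).\]
This expression is linear in $\psi$, and
\[\mathcal DU=0,\qquad\mathcal DV=(1-t^\gamma)(t^{\beta-\gamma}-1)>0.\]
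By \eqref{J} we can write $J(b)-J(a)=\omega\,(b-a)$ with $\omega\simeq(|a|+|b|)^{p-2}$. The quantity to be estimated is therefore
\[\lim_{\eps\to0}\int_{\Sigma\cap\{|z|>\eps\}}\omega\,(\mathcal D\varphi-\mathcal DV)\,k(z)\,dy.\]
In $B_{1/4}(e/2)$ both $a$ and $b$ equal $1-t^\beta+O(\tau_0)$. So, for small $\tau_0$, the integral of $\omega\,\mathcal DV\,k$ over this ball is at least $c$. It remains to prove
\begin{equation}\label{err}
\int_\Sigma\omega\,|\mathcal D\varphi|\,|z|^{-N-ps}\,dy\le C\sn\varphi.
\end{equation}
Near $e$, the first order terms of $\mathcal D\varphi$ add up to $(1-t^{\beta-1})\nabla\varphi(e)\cdot z$, and $|1-t|\le|z|$. Thus Taylor's formula and \eqref{inc} give
\[|\mathcal D\varphi|\le C\sn\varphi|z|^2\ \text{ if $|z|\le\tfrac14$},\qquad|\mathcal D\varphi|\le C\sn\varphi|z|^\sigma t^{-\kappa}\ \text{ if $|z|>\tfrac14$.}\]
We treat the two ranges of $p$ separately.
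\begin{itemize}
\item[$(a)$] Let $p\ge2$. We have $|a|+|b|\le C|z|$ for $|z|\le1/4$, and $|a|+|b|\le C|z|^\sigma t^{-\kappa}$ otherwise. Up to the factor $C\sn\varphi$, the integrand in \eqref{err} is at most $|z|^{p-N-ps}$ in the first region and $|z|^{\sigma(p-1)-N-ps}t^{-\kappa(p-1)}$ in the second. Both are integrable, by \eqref{par}.
\item[$(b)$] Let $p<2$, so that $\omega\le C|a|^{p-2}$. For fixed $y'$ we have $|\partial_ta|\ge\beta/2$ by \eqref{dN}. So \eqref{mon} gives $\int_{\Sigma\cap\{|z|\le r\}}\omega\,dy\le Cr^{N+p-2}$. A shell $r/2<|z|\le r\le1/4$ thus contributes at most $C\sn\varphi r^{p-ps}$, which is summable over dyadic $r$. For the region $|z|>1/4$, use the variable $\xi=t^\beta$. Then $|\partial_\xi a|\ge1/2$ by \eqref{dN}. Since $\kappa<1-\beta$, \eqref{mon} gives
\[\int_0^1|a|^{p-2}t^{-\kappa}\,dt\le\frac1\beta\int_0^1|a|^{p-2}\,d\xi\le C.\]
So this region contributes at most $C\sn\varphi\int_{\R^{N-1}}(1+|y'|)^{\sigma-N-ps}\,dy'\le C\sn\varphi$.
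\end{itemize}
This proves \eqref{err} and the lemma.
\end{proof}

We now rescale and allow the kernel to vary. The dependence on $\lambda$ will be essential.

\begin{proposition}\label{bar}
Let $K$ be admissible on $B_T^+$ and let $A\ge1$. Let $w=\lambda U+V-\varphi$, where $\sn\varphi\le A$ and $1\le|\lambda|\le AT^\kappa$. At every $x\in\overline B_1\cap\Hs$ with $2Ax_N^{\kappa/2}\le\tau_0|\lambda|$ we have $\nabla w(x)\ne0$ and
\[L_Kw(x)\le|\lambda|^{p-2}\big(C_A-c\,x_N^{\kappa/2-1}\big).\]
\end{proposition}
\begin{proof}
We have $w((x',0)+x_Ny)=\lambda x_N^\beta\big(U+\tau(V-\tilde\varphi)\big)(y)$, where $\tau=x_N^{\kappa/2}/\lambda$ and $\sn{\tilde\varphi}=x_N^{\kappa/2}\sn\varphi$. Lemma \ref{frz} applies and gives
\[{\rm P.V.}\int_{\Hs}J(w(x)-w(y))k_x(y-x)\,dy\le|\lambda|^{p-2}\big(-c\,x_N^{\kappa/2-1}+CA\,x_N^{\kappa-1}\big).\]
Extend $K(x,\cdot)$ by zero to $\Hs\setminus B_T$. There $|z|=|y-x|\ge T/2\ge x_N$, so the last line of \eqref{adm} still holds, with a larger constant. By \eqref{inc} and its analogues for $U$ and $V$,
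\[|w(x+z)-w(x)|\le C_A|\lambda|\,|z|\sum_{a\in\{\beta,\sigma\}}(x_N+|z|)^{a-1}.\]
Thus replacing $k_x$ with $K$ makes an error of at most
\[C_A\frac{|\lambda|^{p-1}}{T^\kappa}\sum_{a\in\{\beta,\sigma\}}\int_{\R^N}\frac{(x_N+|z|)^{(a-1)(p-1)+\kappa-1}}{|z|^{N+ps-p}}\,dz\le C_A|\lambda|^{p-2}\big(x_N^{\kappa-1}+x_N^{p\kappa-1}\big).\]
The integrals converge because $p\kappa<1$. Since $x_N\le1$, we obtain
\[L_Kw(x)\le|\lambda|^{p-2}\big(-c\,x_N^{\kappa/2-1}+C_Ax_N^{\kappa-1}\big),\]
and Young's inequality concludes the proof.
\end{proof}

\subsection{Barriers in the domain}

Fix $\lambda_0=1+\sup_\Omega\varrho^{\kappa/2}$, so that $\lambda_0\varrho^\beta-\varrho^\gamma\ge\varrho^\beta$ in $\Omega$.

\begin{lemma}\label{trap}
There exists $h_0>0$, depending on the data, such that:
\begin{enumerate}
\item[(i)] If $\|g\|_{C^\sigma(\overline\Omega)}\le1$, then $W_\pm=G\pm\lambda_0\varrho^\beta+\varrho^\gamma$ satisfy $\Lo W_\pm\le-1$ in $\Omega_{h_0}$.
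\item[(ii)] Let $O\subseteq\Omega_{h_0}$, $v\in G+\w$ and $M>0$. If $\|g\|_{C^\sigma(\overline\Omega)}\le M$, $|\Lo v|\le M^{p-1}$ in $O$, and $|Q_v|\le M$ in $\Omega\setminus O$, then $|Q_v|\le\lambda_0M$ in $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In any chart, $W_\pm\circ\Psi=g(x_0)\pm\lambda_0U+V+\widehat G$ in $B_2^+$. By \eqref{Ghat} and Proposition \ref{bar}, if $h_0$ is small then
\[L_K(W_\pm\circ\Psi)\le C-c\,h_0^{\kappa/2-1}\qquad\text{on $\overline B_1\cap\{0<x_N\le h_0\}$.}\]
The right hand side tends to $-\infty$ as $h_0\to0$. For small $h_0$, Lemma \ref{pv} (ii) and \eqref{chg} give $\Lo W_\pm\le-1$ in $\Omega_{h_0}\cap\Psi(B_1)$. Finitely many sets $\Psi(B_1)$ cover $\overline{\Omega_{h_0}}$, and we conclude by a partition of unity.

(ii) By homogeneity we may take $M=1$. Then $\Lo W_-\le\Lo v$ in $O$, and $W_-\le G-\varrho^\beta\le v$ outside $O$. Lemma \ref{wcp} gives $v\ge W_-\ge G-\lambda_0\varrho^\beta$. The upper bound follows by changing the signs of $v$ and $g$.
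\end{proof}

\section{Oscillation estimates}\label{sec4}

\noindent
Fix a nonnegative $\varphi_0\in C_c^2(\R^N)$ which equals $15(|x|-1/4)_+^3$ in $B_2$, and set $\psi=U+V-\varphi_0$. Then
\begin{equation}\label{psi}
\psi\ge U\ \text{ in $B_{1/4}^+$},\qquad\psi\le2U\ \text{ in $B_1^+$},\qquad\psi\le-2\ \text{ in $B_2^+\setminus B_1$.}
\end{equation}
The function $\psi$ has exactly one critical point in $B_2^+$. Indeed, $\partial_N\psi>0$ for $|x|\le1/4$, while for $|x|>1/4$ the tangential gradient vanishes only on the axis $x'=0$. On the axis $\psi$ is strictly concave, with a maximum at some $x_*=t_*e_N$, $1/4<t_*<1$.

The next lemma is one step of the oscillation decay. Its constant does not depend on $m$, which will be the ratio between the size of the quotient and its oscillation.

\begin{lemma}\label{step}
For every $A_0>0$ there exists $\delta\in(0,1)$, depending on the data and $A_0$, with the following property. Let $K$ be admissible on $B_T^+$, let $m\in\R$, and put $\mu=|m|+|m+1|$. Let $v=\Gamma+(m+h)U\in W^{s,p}(B_T^+)$, where $\Gamma\in C^2(\Hs)\cap C(\overline\Hs)$ and $\Gamma(0)=0$. Assume:
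\begin{enumerate}
\item[(i)] $\sn\Gamma\le\delta$, $\mu\le\delta T^\kappa$, and $|L_Kv|\le\delta\mu^{p-2}$ weakly in $B_1^+$;
\item[(ii)] $0\le h\le1$ in $B_2^+$, and $\dist(h(y),[0,1])\le\delta|y|^\kappa$ in $B_T^+$;
\item[(iii)] if $\mu\le3$, then $|v(x)-v(x_*)|\le A_0|x-x_*|^\sigma$ in $B_2^+$.
\end{enumerate}
Then either $h\ge\delta$ in $B_{1/4}^+$, or $h\le1-\delta$ in $B_{1/4}^+$.
\end{lemma}
\begin{proof}
We take $\delta=\eps^2$ with $\eps\in(0,1/2)$ small. Constants may depend on $A_0$, but not on $\eps$, $m$ or $T$. Note that $\mu\ge1$ and $\mu\simeq1+|m|$. Put $p_0=\min\{1,p-1\}$.

By (i)--(iii) there is a ball $B_*\Subset B_1^+$ centered at $x_*$, with radius depending only on the data and $A_0$, such that $\osc_{B_*}h\le1/4$ whenever $\mu\le3$. The assumptions are invariant under
\[(v,\Gamma,m,h)\mapsto(-v,-\Gamma,-m-1,1-h).\]
So we may suppose that $E=B_*\cap\{h\ge1/2\}$ satisfies $|E|\ge|B_*|/2$. We shall prove that $h\ge\delta$ in $B_{1/4}^+$.

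\smallskip\noindent
{\em Step 1: the barrier.} We define a function $w$ and a set $S$ as follows:
\begin{itemize}
\item[$(a)$] if $|m|\le\eps/2$, then $w=\Gamma+\eps\psi$ and $S=(\overline B_1\cap\Hs)\setminus B_*$;
\item[$(b)$] if $|m|>\eps/2$, then $w=\Gamma+mU+\eps^2\psi$ and $S=\overline B_1\cap\Hs$.
\end{itemize}
By \eqref{inc}, (i) and (ii), in both cases we have for $y\in B_T^+$
\begin{equation}\label{near}
|\Gamma(y)|+|w(y)-mU(y)|\le C\eps(1+|y|)^\sigma,\qquad v(y)\ge mU(y)-C\eps(1+|y|)^\sigma.
\end{equation}
In particular $v-w\ge hU-C\eps$ in $B_*$. For small $\eps$ this gives $v-w\ge c_0>0$ on $E$. In case $(a)$ we have $\mu\le3$, hence $h\ge1/4$ and $v>w$ in all of $B_*$. By \eqref{psi}, in both cases $w\le v$ in $B_2^+\setminus B_1$ and $w-v\le CU$ in $B_1^+$.

Let $\phi=(w-v)_+\mathbf 1_{B_1}$. This is the product of $(w-v)_+$ and any Lipschitz cut-off between $B_1$ and $B_2$. Since $U/x_N^s\in L^p(B_1^+)$, we conclude that $\phi\in X(S)$.

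\smallskip\noindent
{\em Step 2: an upper bound.} We claim that
\begin{equation}\label{up}
\E_K(w,\phi)-\E_K(v,\phi)\le C\eps^{p_0}\mu^{p-2}\int\phi\,dx.
\end{equation}
By (i) and Lemma \ref{pv} (ii), it is enough to show that $\nabla w\ne0$ and $L_Kw\le C\eps^{p_0}\mu^{p-2}$ on $S$. Let $A=\sn{\varphi_0}+2$.

In case $(a)$, $w/\eps=U+V-(\varphi_0-\Gamma/\eps)$. Proposition \ref{bar} with $\lambda=1$ gives $L_K(w/\eps)\le C$ where $2Ax_N^{\kappa/2}\le\tau_0$. On the rest of $S$ we have $x_N\ge c$ and $|\nabla\psi|\ge c$. As $\sn{\Gamma/\eps}\le\eps$, we get $|\nabla(w/\eps)|\ge c/2$ there, for small $\eps$. Lemma \ref{pv} (i) and the bound $|w(y)/\eps|\le C(1+|y|)^\sigma$ again give $L_K(w/\eps)\le C$. So $L_Kw\le C\eps^{p-1}$ on $S$, which suffices since $1\le\mu\le3$.

In case $(b)$, $w/\eps^2=\lambda U+V-(\varphi_0-\Gamma/\eps^2)$ with $\lambda=1+m/\eps^2$. For small $\eps$ we have $|\lambda|\ge2A/\tau_0$ and $|m|/2\le\eps^2|\lambda|\le2|m|$. Also $|\lambda|\le2\mu/\delta\le2T^\kappa$. So Proposition \ref{bar} applies on all of $S$. Since $\eps\mu/4\le|m|\le\mu$, it gives
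\[L_Kw\le C\eps^2|m|^{p-2}\le C\eps\mu^{p-2}.\]

\smallskip\noindent
{\em Step 3: a lower bound.} Let $P=\{\phi>0\}$. On $P\times P$ the integrand of the left hand side of \eqref{up} is nonnegative. Since $v<w$ on $P$, we get
\begin{equation}\label{low}
\E_K(w,\phi)-\E_K(v,\phi)\ge\int_P\phi(x)\int_{B_T^+\setminus P}H(x,y)K(x,y)\,dy\,dx,
\end{equation}
where $H(x,y)=J(w(x)-w(y))-J(w(x)-v(y))$. Fix $x\in P$.

For $y\in B_2^+\setminus P$ we have $H(x,y)\ge0$. For $y\in E$, we use $v-w\ge c_0$, \eqref{J} and \eqref{near} to get
\[H(x,y)\ge c\big(1+|w(x)-w(y)|\big)^{p-2}\ge c\big(1+|m||U(x)-U(y)|\big)^{p-2}.\]
At least half of $E$ lies outside a slab $\{|y_N-x_N|<c\}$, and there the last bracket is comparable to $\mu$. Hence
\begin{equation}\label{gain}
\int_{B_2^+\setminus P}H(x,y)K(x,y)\,dy\ge c\mu^{p-2}.
\end{equation}

For $|y|\ge2$ set $b=m(U(x)-U(y))$ and $\xi=C\eps|y|^\sigma$. By \eqref{near} and \eqref{J},
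\[H(x,y)\ge J(b-\xi)-J(b+\xi)\ge-C\xi(|b|+\xi)^{p-2}.\]
Also $K(x,y)\le C|y|^{-N-ps}$. We claim that
\begin{equation}\label{tail}
\int_{\Hs\setminus B_2}\frac{\xi(|b|+\xi)^{p-2}}{|y|^{N+ps}}\,dy\le C\eps^{p_0}\mu^{p-2}.
\end{equation}
If $p\ge2$, or if $p<2$ and $\mu\le3$, the numerator is at most $C\eps^{p_0}\mu^{p-2}|y|^{\sigma(p-1)}$, and \eqref{tail} follows. If $p<2$ and $\mu>3$, then $|m|\ge\mu/3$, and the numerator is at most $C\eps\mu^{p-2}|y|^\sigma|U(x)-U(y)|^{p-2}$. By \eqref{mon},
\[\int_{B_r^+}|U(x)-U(y)|^{p-2}\,dy\le Cr^{N+\beta(p-2)}.\]
So the shell $r/2\le|y|<r$ contributes at most $C\eps\mu^{p-2}r^{\kappa-1}$. Summing over dyadic $r$ proves \eqref{tail}.

\smallskip\noindent
{\em Step 4: conclusion.} From \eqref{up}--\eqref{tail} we get $(c-C\eps^{p_0})\int\phi\le0$. So $\phi=0$ for small $\eps$, that is, $w\le v$ in $B_1^+$. By \eqref{psi}, in $B_{1/4}^+$ we obtain $h\ge\eps-m\ge\eps/2$ in case $(a)$, and $h\ge\eps^2$ in case $(b)$.
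\end{proof}

\begin{proposition}\label{osc}
Let $\|g\|_{C^\sigma(\overline\Omega)}\le1$, $x_0\in\partial\Omega$ and $0<R\le1$. Let $v\in G+\w$ satisfy $\Lo v=0$ in $D_R(x_0)$ and $|Q_v|\le1$ in $\Omega$. There exist $\alpha_0,C>0$, depending on the data, such that
\[\osc_{D_r(x_0)}Q_v\le C\Big(\frac rR\Big)^{\alpha_0}\qquad\text{for all $0<r\le R$.}\]
\end{proposition}
\begin{proof}
Let $\Psi$ be the chart at $x_0$. For $\eta\in(0,1)$ and $\alpha_0\in(0,\kappa]$ to be chosen, set
\[R_j=\eta R\,8^{-j},\qquad\ell_j=2\cdot8^{-j\alpha_0},\]
and note that $R_j^\kappa\le\eta^\kappa\ell_j$. We construct nested closed intervals $I_j$ of length $\ell_j$ such that $Q_v\circ\Psi\in I_j$ in $B_{2R_j}^+$. This proves the claim, because $\Psi$ is bi-Lipschitz.

Start from $I_0=[-1,1]$. Given $I_0,\dots,I_j$, put $T=2/R_j$, $m=\min I_j/\ell_j$, and
\[v_j(y)=\frac{v(\Psi(R_jy))-g(x_0)}{\ell_jR_j^\beta},\qquad\Gamma(y)=\frac{\widehat G(R_jy)}{\ell_jR_j^\beta},\qquad h(y)=\frac{Q_v(\Psi(R_jy))}{\ell_j}-m.\]
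Then $v_j=\Gamma+(m+h)U$ in $B_T^+$, and $1\le\mu\le2/\ell_j=8^{j\alpha_0}$. Let $K_j$ be the rescaled kernel of the chart. We check the assumptions of Lemma \ref{step}.

For (i), take $\eta$ so small that $\Psi(B_{R_0}^+)\subseteq D_R(x_0)$. By \eqref{Ghat}, \eqref{chg} and $p\alpha_0<1$,
\begin{equation}\label{c1}
\sn\Gamma\le C\eta^\kappa,\qquad\mu T^{-\kappa}\le\eta^\kappa,\qquad|L_{K_j}v_j|\le CR_j\ell_j^{1-p}\le C\eta\mu^{p-2}\ \text{ in $B_1^+$.}
\end{equation}

For (ii), we have $0\le h\le1$ in $B_2^+$. If $2\cdot8^{i-1}\le|y|<2\cdot8^i$ with $i\ge1$, then $Q_v(\Psi(R_jy))\in I_{(j-i)_+}$. This interval contains $I_j$, so
\begin{equation}\label{c2}
\dist(h(y),[0,1])\le8^{i\alpha_0}-1\le(4|y|)^{\alpha_0}-1\le\frac{4\alpha_0}\kappa|y|^\kappa.
\end{equation}

For (iii), suppose $\mu\le3$. Then $|Q_v(y)|\le C\ell_j(1+|y-x_0|/R_j)^\kappa$ in $\Omega$. This follows from \eqref{c2} in $\Psi(B_2^+)$, and from $|Q_v|\le1\le\ell_jR_j^{-\kappa}$ elsewhere. Together with \eqref{whit}, it gives
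\[|v(y)-g(x_0)|\le C\ell_jR_j^\beta\Big(1+\frac{|y-x_0|}{R_j}\Big)^\sigma\qquad\text{in $\Omega$.}\]
The point $x=\Psi(R_jx_*)$ satisfies $d(x)\simeq|x-x_0|\simeq R_j$, and $B_{d(x)/2}(x)\subseteq D_R(x_0)$ for small $\eta$. Lemma \ref{int} at $x$ yields (iii), with $A_0$ depending only on the data and not on $\eta$ or $\alpha_0$.

Let $\delta$ correspond to this $A_0$. Choose $\eta$ and $\alpha_0$ so small that \eqref{c1} and \eqref{c2} imply (i) and (ii), and that $8^{-\alpha_0}\ge1-\delta$. By Lemma \ref{step}, the values of $Q_v\circ\Psi$ in $B_{R_j/4}^+=B_{2R_{j+1}}^+$ lie in a subinterval of $I_j$ of length $(1-\delta)\ell_j\le\ell_{j+1}$. Enlarging it within $I_j$ gives $I_{j+1}$.
\end{proof}

\section{Global and weighted H\"older regularity}\label{sec5}

\noindent
In this section $u$ is the solution of \eqref{dir}. As in \cite[Section 4]{IM2}, we first take $f$ bounded, and we make sure that only its $L^q$-norm enters the estimates.

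\begin{lemma}\label{qual}
If $f\in L^\infty(\Omega)$, then $Q_u\in L^\infty(\Omega)$.
\end{lemma}
\begin{proof}
For $k\ge\|G\|_\infty$, test the equation with $\phi_k=(u-k)_+\in\w$. By the Sobolev inequality, for some $r>p$,
\[\|\phi_k\|_{L^r}^p\le C[\phi_k]_{s,p}^p\le C\|f\|_\infty\|\phi_k\|_{L^1}.\]
Hence $\|\phi_k\|_{L^1}^{p-1}\le C\|f\|_\infty|\{u>k\}|^{p-p/r}$. Since $p-p/r>p-1$, Stampacchia's lemma shows that $u$ is bounded above. The same holds for $-u$. Now apply Lemma \ref{trap} (ii) with $O=\Omega_{h_0}$ and $M$ large.
\end{proof}

In the next two lemmas we assume
\begin{equation}\label{norm}
\|Q_u\|_{L^\infty(\Omega)}\le1,\qquad\|f\|_{L^q(\Omega)}\le1,\qquad\|g\|_{C^\sigma(\overline\Omega)}\le1.
\end{equation}

\begin{lemma}\label{rep}
Assume \eqref{norm}. There exist $\bar R\in(0,1)$ and $\vartheta>0$, depending on the data, with the following property. Let $x_0\in\partial\Omega$, $0<R\le\bar R$, and let $v$ minimize $[\,\cdot\,]_{s,p}$ in $u+X(D_R(x_0))$. Then $|Q_v|\le\lambda_0$ in $\Omega$, and
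\[\int_{D_R(x_0)}|Q_u-Q_v|\,dx\le CR^{N+\vartheta}.\]
\end{lemma}
\begin{proof}
Put $O=D_R(x_0)$ and $O'=D_{2R}(x_0)\setminus O$. For small $\bar R$ we have $O\subseteq\Omega_{h_0}$ and $|O'|\ge cR^N$. Since $\Lo v=0$ in $O$, Lemma \ref{trap} (ii) gives $|Q_v|\le\lambda_0$. In particular, $u-g(x_0)$ and $v-g(x_0)$ are bounded by $CR^\beta$ in $D_{2R}(x_0)$. Testing both equations with $\phi=u-v$,
\[\E(u,\phi)-\E(v,\phi)=\int_Of\phi\,dx\le CR^{\beta+N-\frac Nq}.\]
The integrand on the left is nonnegative, and we keep only the part over $O\times O'$, where $\phi(y)=0$. With $\bar p=\max\{p,2\}$, \eqref{J} gives there
\[\big(J(u(x)-u(y))-J(v(x)-v(y))\big)\phi(x)\ge cR^{\beta(p-\bar p)}|\phi(x)|^{\bar p}.\]
Therefore
\[\int_O\Big|\frac\phi{R^\beta}\Big|^{\bar p}dx\le CR^{ps-\beta p}\,R^{\beta+N-\frac Nq}=CR^{N+1-\frac Nq}.\]
Set $\vartheta=(1-N/q)/(2\bar p)$. By H\"older's inequality, $\int_O|\phi|\le CR^{N+\beta+2\vartheta}$. The set $O\cap\{d\le R^{1+\vartheta}\}$ has measure at most $CR^{N+\vartheta}$, and $Q_u-Q_v$ is bounded on it. On the rest of $O$ we have $|Q_u-Q_v|\le CR^{-\beta-\vartheta}|\phi|$. Adding the two contributions proves the lemma.
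\end{proof}

\begin{lemma}\label{camp}
Assume \eqref{norm}. Then for all $x,y\in\Omega$
\begin{equation}\label{hol}
|u(x)-u(y)|\le C|x-y|^\beta\min\Big\{1,\frac{|x-y|}{d(x)}\Big\}^\kappa.
\end{equation}
Moreover, $[Q_u]_{C^\alpha(\overline\Omega)}\le C$ for some $\alpha\in(0,1)$ depending on the data.
\end{lemma}
\begin{proof}
Let $\bar x\in\partial\Omega$ be a nearest point to $x$. By \eqref{norm} and \eqref{whit}, $|u(y)-g(\bar x)|\le C(d(x)+|x-y|)^\beta$ in $\Omega$. This gives \eqref{hol} for $|x-y|\ge d(x)$. For $|x-y|<d(x)$ we apply Lemma \ref{int} with $M=Cd(x)^\beta$, which is allowed since $ps-N/q>\beta(p-1)$. As $\varrho$ is Lipschitz, \eqref{hol} also implies
\begin{equation}\label{qin}
|Q_u(x)-Q_u(y)|\le C\Big(\frac{|x-y|}{d(x)}\Big)^\beta\qquad\text{for $|x-y|\le d(x)/2$.}
\end{equation}
Now consider the mean oscillation
\[\Theta(x,r)=r^{-N}\inf_{a\in\R}\int_{D_r(x)}|Q_u-a|\,dy.\]
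Let $x_0\in\partial\Omega$ and $r\le R\le\bar R$, and take $v$ from Lemma \ref{rep}. That lemma, and Proposition \ref{osc} applied to $v/\lambda_0$ and $g/\lambda_0$, give
\[\Theta(x_0,r)\le C\Big(\frac rR\Big)^{\alpha_0}+C\frac{R^{N+\vartheta}}{r^N}.\]
Choose $R=r^\eta$ with $N/(N+\vartheta)<\eta<1$. Then $\Theta(x_0,r)\le Cr^{\alpha_1}$ for some $\alpha_1>0$ and all small $r$.

Next fix $\theta$ with $N/(N+\alpha_1)<\theta<1$. Let $x\in\Omega$ and let $r$ be small.
\begin{itemize}
\item[$(a)$] If $d(x)\ge r^\theta$, then $\Theta(x,r)\le Cr^{(1-\theta)\beta}$ by \eqref{qin}.
\item[$(b)$] If $d(x)<r^\theta$, then $D_r(x)\subseteq D_{2r^\theta}(\bar x)$, so $\Theta(x,r)\le Cr^{\theta(N+\alpha_1)-N}$.
\end{itemize}
Both exponents are positive. Hence $\Theta(x,r)\le Cr^\alpha$ for small $r$, and then for all $r$ since $|Q_u|\le1$. By Campanato's characterization of H\"older spaces on Lipschitz domains \cite[Theorem 2.9]{Gi}, this bound implies $[Q_u]_{C^\alpha(\overline\Omega)}\le C$.
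\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $M=\|f\|_{L^q(\Omega)}^{1/(p-1)}+\|g\|_{C^\sigma(\overline\Omega)}$, and first let $f$ be bounded. By Lemmas \ref{qual}, \ref{camp} and homogeneity,
\[[Q_u]_{C^\alpha(\overline\Omega)}\le C(\|Q_u\|_\infty+M)<\infty.\]
Since $\beta<s$, \eqref{hardy} and \eqref{ene} give $\|Q_u\|_{L^1(\Omega)}\le CM$. Averaging over $D_t(x)$ for small $t$, we find
\[\|Q_u\|_\infty\le t^\alpha[Q_u]_{C^\alpha(\overline\Omega)}+Ct^{-N}\|Q_u\|_{L^1(\Omega)}\le Ct^\alpha\|Q_u\|_\infty+Ct^{-N}M.\]
We fix $t$ so that the first term is absorbed. Using \eqref{hol} as well, we obtain
\begin{equation}\label{fin}
\|u\|_{C^\beta(\overline\Omega)}+\|Q_u\|_{C^\alpha(\overline\Omega)}\le CM.
\end{equation}

For general $f$, let $u_n$ be the solution with $f$ truncated at levels $\pm n$. By \eqref{ene} and \eqref{fin}, a subsequence converges uniformly, and weakly in $W^{s,p}(\Omega)$. The functions
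\[J(u_n(x)-u_n(y))\,|x-y|^{-(N+ps)/p'}\]
are bounded in $L^{p'}(\Omega\times\Omega)$ and converge pointwise, hence weakly. So the limit solves \eqref{dir} and equals $u$. Thus \eqref{fin} holds for $u$.

It remains to replace $\varrho$ with $d$ and $G$ with $g$. Taylor's formula at a nearest boundary point gives $\varrho/d=|\nabla\varrho|+O(d^\kappa)$. Also $|\nabla(\varrho/d)|\le C/d$. We use the first fact when $d(x)\le2|x-y|^{1/2}$ and the second otherwise, and find $\varrho/d\in C^{\kappa/2}(\overline\Omega)$. This function is bounded away from zero. Next, $G-g\in C^\sigma(\overline\Omega)$ vanishes on $\partial\Omega$. Separating the cases $|x-y|\le d(x)/2$ and $|x-y|>d(x)/2$ gives $\|(G-g)/d^\beta\|_{C^\kappa(\overline\Omega)}\le CM$. After decreasing $\alpha$, the theorem follows from
\[\frac{u-g}{d^\beta}=Q_u\Big(\frac\varrho d\Big)^\beta+\frac{G-g}{d^\beta}.\qedhere\]
\end{proof}

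The last identity also shows that
\begin{equation}\label{nd}
\partial_\nu^\beta u=Q_u\,|\nabla\varrho|^\beta\qquad\text{on $\partial\Omega$.}
\end{equation}

\section{Hopf lemma and Green formula}\label{sec6}

\noindent
For interior positivity we use the weak Harnack inequality of \cite[Theorem 5.2]{IMS1}: if $w\ge0$ in $\R^N$ and $\Lo_{\R^N}w\ge0$ in $B_{R/3}(x)$, then
\begin{equation}\label{whi}
\inf_{B_{R/4}(x)}w\ge c\Big(R^{-N}\int_{B_R(x)\setminus B_{R/2}(x)}w^{p-1}\,dy\Big)^{\frac1{p-1}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{hopf}]
By \eqref{pot}, the zero extension of $u$ satisfies $\Lo_{\R^N}u\ge0$ locally in $\Omega$. Let $Z$ be the set of points $x\in\Omega$ such that $\inf_{B_r(x)}u=0$ for all $r>0$. It is relatively closed. By \eqref{whi}, $u$ vanishes on all small annuli around any point of $Z$, so $Z$ is also open. Since $\Omega$ is connected and $u\not\equiv0$, $Z$ is empty. Hence $u$ has a positive infimum on the compact set $\Omega\setminus\Omega_{h_0}$.

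Choose $\eps>0$ so that $w=\eps(\lambda_0\varrho^\beta+\varrho^\gamma)\le u$ on that set. As $0\le(w-u)_+\le w$, we have $(w-u)_+\in X(\Omega_{h_0})$. Lemma \ref{trap} (i) with $g=0$ gives $\Lo w\le0$ in $\Omega_{h_0}$. By Lemma \ref{wcp}, $u\ge w$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
All terms of the formula are continuous in $\varphi\in W^{s,p}(\Omega)$, so we may take $\varphi$ Lipschitz. Constants may now depend on $u$ and $\varphi$. By \eqref{fin} and homogeneity, $u$ satisfies \eqref{hol}.

Let $\chi(t)=(1-t)_+$ and $\varphi_\eps=\varphi\,\chi(\varrho/\eps)$. Since $\varphi-\varphi_\eps\in\w$,
\[\E(u,\varphi)-\int_\Omega f\varphi\,dx=\lim_{\eps\to0}\E(u,\varphi_\eps).\]
For small $\eps$ we have $|\nabla\varrho|\ge c$ in $\Omega_\eps$. By symmetry and the coarea formula,
\begin{equation}\label{coa}
\E(u,\varphi_\eps)=\int_0^1\int_{\{\varrho=\eps t\}}\frac{F_\eps}{|\nabla\varrho|}\,d\mathcal H^{N-1}\,dt,
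\end{equation}
where, after the substitution $y=x+\eps z$ and using $\beta(p-1)=ps-1$,
\[F_\eps(x)=\int_{\{z:\,\varrho(x+\eps z)>\varrho(x)\}}J\Big(\frac{u(x)-u(x+\eps z)}{\eps^\beta}\Big)\frac{\varphi_\eps(x)-\varphi_\eps(x+\eps z)}{|z|^{N+ps}}\,dz.\]
When $\varrho(x)=\eps t$, \eqref{hol} bounds the integrand by
\[C|z|^{-N-1}\min\{1,|z|\}\min\{1,|z|/t\}^{\kappa(p-1)}.\]
The integral of this function over $\R^N$ is at most $C(1+|\log t|)$.

Fix $t\in(0,1)$ and a sequence $\eps\to0$. Let $x_\eps\to x_0\in\partial\Omega$ with $\varrho(x_\eps)=\eps t$. Then $\varrho(x_\eps+\eps z)/\eps\to\tau:=t+\nabla\varrho(x_0)\cdot z$. Recall that $u=G+Q_u\varrho^\beta$, with $Q_u$ continuous and $G\in C^\sigma$, $\sigma>\beta$. So, for $\tau>t$, the integrand of $F_\eps(x_\eps)$ tends to
\[-J(Q_u(x_0))\,\varphi(x_0)\,(\tau^\beta-t^\beta)^{p-1}\,\frac{\chi(t)-\chi(\tau)}{|z|^{N+ps}}.\]
We apply dominated convergence and integrate over the directions orthogonal to $\nabla\varrho(x_0)$. This gives
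\[F_\eps(x_\eps)\to-A_1\,\big(J(Q_u)\,\varphi\,|\nabla\varrho|^{ps}\big)(x_0)\,\Phi(t),\qquad\Phi(t)=\int_t^\infty\frac{(\tau^\beta-t^\beta)^{p-1}(\chi(t)-\chi(\tau))}{(\tau-t)^{1+ps}}\,d\tau.\]
Note that $\Phi(t)=0$ for $t\ge1$. The substitution $t=r\tau$ and Frullani's formula give
\[\int_0^1\Phi(t)\,dt=\int_0^1\frac{(1-r^\beta)^{p-1}}{(1-r)^{1+ps}}\int_0^\infty\frac{\chi(r\tau)-\chi(\tau)}\tau\,d\tau\,dr=A_2.\]
In each chart, the level sets $\{\varrho=\eps t\}$ are parametrized by $x'\mapsto\Psi(x',\eps t)$, and these maps converge in $C^1$ to a parametrization of $\partial\Omega$. So dominated convergence in \eqref{coa} yields
\[\lim_{\eps\to0}\E(u,\varphi_\eps)=-A_1A_2\int_{\partial\Omega}J(Q_u)\,|\nabla\varrho|^{ps-1}\varphi\,d\mathcal H^{N-1}.\]
By \eqref{nd}, $J(Q_u)|\nabla\varrho|^{ps-1}=J(\partial_\nu^\beta u)$, and the proof is complete.
\end{proof}

\end{document}
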